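\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\CR}{\mathcal R}
\newcommand{\WR}{\widetilde{\mathcal R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sub}{\subseteq}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title[No new smooth functions: a short proof]{Expansions of real closed fields with no new smooth functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

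\begin{abstract}
We give a short proof of a theorem of Eleftheriou and Savatovsky: in a definably complete expansion of a real closed field with the decomposition property (DP) and the dimension property (DIM), every definable smooth function with open semialgebraic domain is semialgebraic. The proof rests on a Wronskian computation and Gauss's lemma. It uses no Nash geometry, and it does not need the ``semialgebraic chunk'' half of (DP).

We also show that definable completeness, which is tacit in the original statement, cannot be omitted.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns expansions of a real closed field that may define many new sets, but define no new smooth functions. The model case is the expansion $\la\overline\R,2^\Z\ra$ of the real field, studied by van den Dries \cite{VDD1}, in which every definable set is a countable union of members of one semialgebraic family. Eleftheriou and Savatovsky \cite{ES} isolated general conditions, valid in this structure, which force definable smooth functions to be semialgebraic. The later extensions to semibounded structures \cite{ES2,Sav} are obtained by reduction to their theorem. Here we prove that theorem by a different and more elementary method, from fewer hypotheses.\smallskip

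\textbf{Throughout, $\CR=\la R,<,+,\cdot\ra$ is a real closed field and $\WR$ is an expansion of it. `Definable' refers to $\WR$ and `semialgebraic' to $\CR$, and both allow parameters.}\smallskip

The structure $\WR$ is \emph{definably complete} if every non-empty definable subset of $R$ that is bounded above has a supremum. The \emph{dimension} of a non-empty set $X\sub R^n$ is the largest $k$ for which some coordinate projection of $X$ to $R^k$ has interior, and $\dim\emptyset=-\infty$. The next two definitions come from \cite{ES}.

\begin{defn}
The \emph{decomposition property} (DP) consists of two conditions on every non-empty definable set $X\sub R^n$:
\begin{enumerate}
\item[(I)] $X=\bigcup_{t\in S}Y_t$, for some semialgebraic family $\{Y_t\}_{t\in R^m}$ and some definable $S\sub R^m$ of dimension $0$;
\item[(II)] $X$ has a \emph{semialgebraic chunk}, that is, a semialgebraic cell $Y\sub X$ which is open in $X$ and has dimension $\dim X$.
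\end{enumerate}
\end{defn}

\begin{defn}
The \emph{dimension property} (DIM) says that $\dim\bigcup_{t\in S}X_t=\max_{t\in S}\dim X_t$ whenever $\{X_t\}_{t\in S}$ is a definable family of semialgebraic sets and $\dim S=0$.
\end{defn}

We prove \cite[Theorem 1.4]{ES} in the following form.

\begin{theorem}\label{main}
Assume that $\WR$ is definably complete and has \textup{(DP)(I)} and \textup{(DIM)}. If $X\sub R^n$ is open and semialgebraic, then every definable smooth function $f:X\to R$ is semialgebraic.
\end{theorem}

\begin{remark}\label{rmk}\mbox{}
\begin{enumerate}
\item Condition (DP)(II), on which the proof in \cite{ES} depends, is not assumed.

\item Definable completeness is automatic when $R=\R$. It is not listed in the arXiv version of \cite{ES}, but it is used there (in Proposition 3.1 and Lemma 3.10), and it is a standing assumption of the sequel \cite{ES2}.

Assuming it loses nothing, because \emph{it follows from the conclusion of the theorem}. Indeed, suppose that a non-empty definable set is bounded above and has no supremum. Its upper bounds form a non-empty proper clopen subset of $R$, whose characteristic function is definable, smooth and not semialgebraic. So Theorem \ref{main} covers every structure with (DP) and (DIM) in which the conclusion is true. Proposition \ref{counter} shows that (DP) and (DIM) alone do not suffice.
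\end{enumerate}
\end{remark}

\noindent\textbf{Strategy of the proof.}
The proof in \cite{ES} uses (DP)(II) to locate two adjacent semialgebraic pieces of $f$, glues them into a Nash submanifold, and compares Zariski closures by means of \cite[Proposition 8.4.1]{BCR}. We never look at how the pieces lie with respect to each other. We only use that they are dense and satisfy polynomial equations of \emph{bounded degree}.

\begin{example}
Let $f:\R\to\R$ be smooth, and suppose that near each point of a dense set it is a polynomial of degree at most $d$. Then $f^{(d+1)}$ vanishes on a dense set, hence everywhere, and $f$ is a polynomial. The arrangement of the pieces plays no role.
\end{example}

In general, we consider the space $K_a$ of polynomials $P$ of degree at most $d$ such that $P(x,f(x))$ has zero Taylor series at $a$. Near a point where $\dim K_a$ is least, $K_a$ is constant (Lemma \ref{wronski}). At such a point it contains an irreducible $P$, and $P$ determines $K_b$ at every $b$ with $P\in K_b$ (Lemma \ref{gauss}). So the closed set of these points $b$ is also open, and $P(x,f(x))$ vanishes identically.

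The tools are classical. Lemma \ref{wronski} is the standard passage from Wronskians to linear dependence; see B\^ocher \cite{Bo} and Curtiss \cite{Cu}, and Wolsson \cite{Wo} for several variables. Ideals of formal relations, and ranks of the associated jet matrices, are familiar from work such as \cite{BM}. Lemmas \ref{degree} and \ref{branch} are routine, and play the parts of \cite[Lemmas 3.11 and 3.10]{ES}. We prove all four lemmas. What we add is the way they are combined, in Proposition \ref{key}.\smallskip

\noindent\emph{Structure of the paper.}
Section \ref{sec-prel} contains notation and two basic lemmas, and Section \ref{sec-proof} proves Theorem \ref{main}. Section \ref{sec-examples}, which is not needed for the proof, treats the real field and justifies Remark \ref{rmk}(2).

\section{Preliminaries}\label{sec-prel}

We use quantifier elimination and cell decomposition for $\CR$. We also use that an open semialgebraic set has finitely many semialgebraically connected components, each of which is open, semialgebraic and semialgebraically path connected \cite{BCR,VDD}. Cells are semialgebraic, and boxes are open and non-empty. We write $\Gamma(f)$ for the graph of $f$, and $\pi:R^{n+1}\to R^n$ for the projection that omits the last coordinate. A function is \emph{smooth} if all its iterated partial derivatives exist and are continuous. A definable set is \emph{definably connected} if it has no non-empty proper definable clopen subset.

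In this section and the next, $\WR$ is definably complete.

\begin{fact}[\cite{Mi}]\label{dc}
Intervals are definably connected, and the mean value theorem holds for definable functions.
\end{fact}

By the first statement, cells, and all other semialgebraically path connected semialgebraic sets, are definably connected. By the second and the usual arguments, the partial derivatives of a definable smooth function commute, and such a function is constant on any box on which its gradient vanishes.

\begin{lemma}\label{degree}
For every semialgebraic family $\{Y_t\}_{t\in R^m}$ there is $d\in\N$ such that each $Y_t$ with empty interior lies in the zero set of a non-zero polynomial of degree at most $d$.
\end{lemma}
\begin{proof}
Define the family by a Boolean combination of sign conditions on non-zero polynomials $p_1(t,z),\dots,p_l(t,z)$, and let $d=\sum_i\deg p_i$. Given $t$, let $P$ be the product of those $p_i(t,-)$ that are not the zero polynomial. Near a point where $P\neq0$, all the signs are constant. So if such a point is in $Y_t$, it is an interior point.
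\end{proof}

\begin{lemma}\label{branch}
Let $X\sub R^n$ be open and semialgebraic, and $f:X\to R$ definable and continuous. If a non-zero polynomial $P$ vanishes on $\Gamma(f)$, then $f$ is semialgebraic.
\end{lemma}
\begin{proof}
Take a cell decomposition of $R^{n+1}$ that partitions $X\times R$ and $P^{-1}(0)$, and let $C\sub X$ be an open cell of the induced decomposition of $R^n$. Since $P^{-1}(0)$ has no interior, its part over $C$ is the union of the graphs of continuous semialgebraic functions $g_1<\dots<g_l$. The definable sets $\{x\in C:f(x)=g_i(x)\}$ are closed in $C$ and partition it, so one of them is $C$. Thus $f$ is semialgebraic on the union of these open cells. That union is dense in $X$, so $f$ is semialgebraic by continuity.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

\subsection{Formal relations}

Fix a non-empty open definable set $X\sub R^n$, a definable smooth function $f:X\to R$, and $d\in\N$. Let $x=(x_1,\dots,x_n)$, and let $V$ be the finite-dimensional space of polynomials in $R[x,y]$ of degree at most $d$. For $P\in R[x,y]$ and $a\in X$, put
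\[
\widehat P(x)=P(x,f(x)),\qquad
I_a=\{P:\partial^\alpha\widehat P(a)=0\text{ for all }\alpha\in\N^n\},\qquad
K_a=I_a\cap V.
\]

\begin{lemma}\label{gauss}
The set $I_a$ is a prime ideal of $R[x,y]$. If $P\in I_a$ is irreducible, then $I_a=(P)$.
\end{lemma}
\begin{proof}
By the Leibniz rule, sending $Q$ to the Taylor series of $\widehat Q$ at $a$ is a ring homomorphism into the domain $R[[x-a]]$. Its kernel is $I_a$, and it is injective on $R[x]$. So $I_a$ is prime and $I_a\cap R[x]=0$. If $Q\in I_a$ is not a multiple of $P$, then by Gauss's lemma $P$ and $Q$ are coprime in $R(x)[y]$. Clearing denominators in a B\'ezout identity gives a non-zero element of $I_a\cap R[x]$, a contradiction.
\end{proof}

Call $a\in X$ \emph{minimal} if $\dim_RK_a\le\dim_RK_b$ for all $b\in X$. Minimal points exist, since these dimensions are natural numbers.

\begin{lemma}\label{wronski}
If $a$ is minimal, then $K_b=K_a$ for all $b$ in some box around $a$.
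\end{lemma}
\begin{proof}
Let $Q_1,\dots,Q_r\in V$ give a basis of $V/K_a$. The Taylor series of the $\widehat Q_j$ at $a$ are linearly independent. So there are $\alpha_1,\dots,\alpha_r\in\N^n$ such that the matrix $M=(\partial^{\alpha_i}\widehat Q_j)_{i,j}$ is invertible at $a$, and hence on a box $B\sub X$ around $a$. For $b\in B$, the $Q_j$ are then independent modulo $K_b$, and by minimality they give a basis of $V/K_b$.

Let $P\in V$, and let $c_1(b),\dots,c_r(b)$ be its coordinates in this basis. Then on $B$ we have
\begin{equation}\label{eq}
\partial^\alpha\widehat P=\sum_jc_j\,\partial^\alpha\widehat Q_j\qquad\text{for all }\alpha\in\N^n.
\end{equation}
By Cramer's rule, applied to the equations for $\alpha_1,\dots,\alpha_r$, the $c_j$ are definable and smooth. Differentiate the equation for $\alpha_i$ with respect to $x_k$, and subtract the equation for $\alpha_i+e_k$, where $e_k$ is the $k$-th unit vector. This leaves
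\[
\sum_j(\partial_kc_j)\,\partial^{\alpha_i}\widehat Q_j=0,\qquad i=1,\dots,r.
\]
As $M$ is invertible, every $\partial_kc_j$ vanishes, so the $c_j$ are constant on $B$. Since $P\in K_b$ if and only if all $c_j(b)=0$, the lemma follows.
\end{proof}

\begin{prop}\label{key}
Suppose that $X$ is definably connected, and that $K_b\ne0$ for a dense set of $b\in X$. Then some non-zero $P\in V$ vanishes on $\Gamma(f)$.
\end{prop}
\begin{proof}
Let $a$ be minimal. By Lemma \ref{wronski} and density, $K_a$ has a non-zero element. Since $I_a$ is prime, some irreducible factor $P$ of that element lies in $K_a$. The set
\[
Z=\{b\in X:P\in K_b\}
\]
contains $a$, and it is closed in $X$ because each $\partial^\alpha\widehat P$ is continuous.

Let $b\in Z$. By Lemma \ref{gauss}, $I_b=(P)=I_a$, so $b$ is minimal too. By Lemma \ref{wronski}, $Z$ contains a box around $b$. Hence $Z$ is open. It therefore equals the interior of the zero set of $\widehat P$, and in particular it is definable. As $X$ is definably connected, $Z=X$.
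\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{subsec-proof}

Treating the components of $X$ one at a time, we may assume that $X$ is definably connected. Write $\Gamma(f)=\bigcup_{t\in S}Y_t$ as in (DP)(I), and take $d$ from Lemma \ref{degree}. For $t\in S$, the set $Y_t$ is part of a graph, so it has no interior. Hence there is a non-zero $P_t\in V$ such that $\widehat P_t=0$ on $\pi(Y_t)$.

Every box $B\sub X$ is the union of the semialgebraic sets $B\cap\pi(Y_t)$, $t\in S$. By (DIM), one of them has an interior point $b$, and then $P_t\in K_b$. So $K_b\neq0$ for a dense set of $b\in X$. By Proposition \ref{key} and Lemma \ref{branch}, $f$ is semialgebraic.\qed

\section{Examples}\label{sec-examples}

In the examples, the Baire category theorem supplies (DIM).

\begin{fact}\label{baire}
Suppose that the order topology of $R$ is completely metrizable. Then the dimension of a countable union of semialgebraic subsets of $R^n$ is the maximum of their dimensions.
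\end{fact}
\begin{proof}
Apply Baire's theorem to the coordinate projections, noting that a semialgebraic set without interior is nowhere dense.
\end{proof}

\begin{cor}\label{real}
Let $X\sub\R^n$ be open and semialgebraic, and $f:X\to\R$ smooth. If $\Gamma(f)$ is a countable union of members of one semialgebraic family, then $f$ is semialgebraic.
\end{cor}
\begin{proof}
Repeat Subsection \ref{subsec-proof} in $\la\overline\R,f\ra$, with the given decomposition in place of (DP)(I) and Fact \ref{baire} in place of (DIM).
\end{proof}

This is the theorem stated in the abstract of \cite{ES}, without its condition (II). It applies to functions definable in $\la\overline\R,\alpha^\Z\ra$ for $\alpha>1$, or in an expansion of $\overline\R$ by an iteration sequence, since their graphs have the required form (\cite[Corollary 4.1.7]{Ty}, \cite[Fact 4.2]{ES}). The verification of (DP)(II) in \cite[Section 4]{ES} is thus not needed for these applications.

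\subsection{Optimality}

We now show that the assumption of definable completeness cannot be deleted from Theorem \ref{main}, even under all of (DP). Let $R=\R((\varepsilon^\Q))$ be the Hahn field, with $\varepsilon$ a positive infinitesimal. It is real closed, and its order topology is given by the complete valuation metric. Let $A$ be the countable multiplicative group $2^\Z\varepsilon^\Q$.

\begin{prop}\label{counter}
The structure $\WR=\la\CR,A,2^\Z\ra$ has \textup{(DP)} and \textup{(DIM)}, but is not definably complete. Hence it defines a smooth function $R\to R$ that is not semialgebraic.
\end{prop}
\begin{proof}
The set $2^\Z$ is bounded by $1/\varepsilon$. It has no supremum, because half of an upper bound is an upper bound. By Remark \ref{rmk}(2), it remains to prove (DP) and (DIM).

For $x>0$, let $\lambda(x)$ be the unique element of $A$ with $\lambda(x)\le x<2\lambda(x)$, and put $\lambda(x)=1$ for $x\le0$. A \emph{term} is a composition of $\lambda$ and semialgebraic functions. The proof of the following claim adapts the quantifier elimination of \cite{VDD1}.\smallskip

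\noindent\textbf{Claim.} \emph{Every definable $X\sub R^n$ has the form
\[
\{x:(\lambda\tau_1(x),\dots,\lambda\tau_m(x))\in S\},\tag{$*$}
\]
where the $\tau_i$ are terms and $S\sub A^m$ is definable.}

\begin{proof}[Proof of Claim]
Work in a sufficiently saturated elementary extension $R^*$, with $A^*$ interpreting $A$. Let $v$ be the valuation whose ring is the convex hull of $\Z$. Elements of $A^*$ with the same value differ by a factor $2^i$, $i\in\Z$. Moreover, for $c\in A^*$ and $k\ge1$, one of $c,2c,\dots,2^{k-1}c$ is a $k$-th power in $A^*$.

Let $K,K'\supseteq R$ be small real closed subfields that are closed under $\lambda$. Call a field isomorphism $\sigma:K\to K'$ over $R$ \emph{good} if it restricts to an elementary bijection $A^*\cap K\to A^*\cap K'$. We extend a good map to a good map defined at a given $x\in R^*\setminus K$. Write $K\la x\ra$ for the real closure of $K(x)$.\smallskip

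\noindent\textbf{Case I:} $x\in A^*$. Choose $x'$ so that the restriction of $\sigma$ to $A^*\cap K$, extended by $x\mapsto x'$, is elementary. For $0<y\in K$, we have $x<y$ if and only if $x\le\lambda(y)$, and likewise for $x'$ and $K'$. So $\sigma$ extends to an isomorphism $K\la x\ra\to K'\la x'\ra$ with $x\mapsto x'$.

Now $v(x)\notin v(A^*\cap K)=v(K^\times)$, so $K\la x\ra$ has value group $v(K^\times)\oplus\Q v(x)$. All these values are attained on the group
\[
H=\{c\in A^*:c^k\in(A^*\cap K)\,x^\Z\text{ for some }k\geq1\}\sub K\la x\ra .
\]
Since $2\in H$, it follows that $\lambda(K\la x\ra)=A^*\cap K\la x\ra=H$. The same holds for $K'$ and $x'$. The elements of $H$ are positive roots of products of elements of $A^*\cap K$ and powers of $x$, so the extension is elementary on $H$. Hence it is good.\smallskip

\noindent\textbf{Case II:} $x$ is arbitrary. Use Case I to adjoin all elements of $\lambda(K\la x\ra)$ to $K$, and repeat this $\omega$ times. We may thus assume that $\lambda(K\la x\ra)\sub K$. By saturation, $\sigma$ extends to an isomorphism $K\la x\ra\to K'\la x'\ra$ for some $x'$. It preserves the inequalities $\lambda(y)\le y<2\lambda(y)$, so it commutes with $\lambda$, and neither field gains an element of $A^*$. Hence the extension is good.\smallskip

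By symmetry, good maps form a back-and-forth system. They preserve both predicates, so they are elementary. Conditions of the form $(*)$ are closed under Boolean operations, and they include $\tau(x)>0$, which says $\lambda(2^{\sgn\tau(x)})=2$. If two tuples $x,x'$ satisfy the same such conditions, then $\tau(x)\mapsto\tau(x')$, with $\tau$ ranging over all terms, is a good map. So $x$ and $x'$ have the same type over $R$, and the claim follows by compactness.
\end{proof}

\noindent\emph{Conditions \textup{(DP)(I)} and \textup{(DIM)}.}
Given $X$ as in $(*)$, enlarge the list $\tau_1,\dots,\tau_m$ so that it contains $\rho$ whenever $\lambda\rho$ is a subterm of some $\tau_i$. Replacing the outermost subterms $\lambda\tau_j$ of $\tau_i$ by variables $t_j$ gives a semialgebraic function $s_i(t,x)$. Let $Y_t$ be the set of $x$ such that, for every $i$,
\[
t_i\le s_i(t,x)<2t_i,\qquad\text{or}\qquad s_i(t,x)\le0\text{ and }t_i=1 .
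\]
This is a semialgebraic family. For $t\in A^m$, induction on the nesting of $\lambda$ shows that $x\in Y_t$ if and only if $\lambda\tau_i(x)=t_i$ for all $i$. So the sets $Y_t$, $t\in A^m$, partition $R^n$, and $X=\bigcup_{t\in S}Y_t$. As $S$ is countable and intervals are not, (DP)(I) holds. It also follows that definable sets of dimension $0$ are countable, so (DIM) holds by Fact \ref{baire}.\smallskip

\noindent\emph{Condition \textup{(DP)(II)}.}
Refining the partition above, we obtain for each definable $X$ a countable partition $\mathcal C_X$ of $R^n$ into cells, each contained in $X$ or disjoint from it. By Fact \ref{baire}, every box meets an open cell of $\mathcal C_X$. Hence a definable set without interior is nowhere dense. Applying this to projections, we see that taking the closure of a definable set does not raise its dimension.

Let $\dim X=k\geq0$, and let $X_0$ be the definable set of points of $X$ that lie in a box $B$ with $\dim(X\cap B)<k$. It contains no cell of dimension $k$ or more, so $\dim\overline{X_0}=\dim X_0<k$ by Fact \ref{baire}. Thus $\overline X\setminus\overline{X_0}$ is a non-empty open subset of the complete metric space $\overline X$. By Baire's theorem, some $C\in\mathcal C_X$ is dense in a non-empty open part of it. Since cells are locally closed, there is then a box $B$, disjoint from $X_0$, with $\emptyset\ne\overline X\cap B\sub C$.

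So $C$ meets $X$, whence $C\sub X$ and $X\cap B=C\cap B$. This set has dimension $k$, because $B$ misses $X_0$. Let $Y$ be a $k$-dimensional cell contained in it. A cell is open in any cell of the same dimension that contains it \cite[Chapter 4]{VDD}. So $Y$ is open in $C\cap B$, and it is a semialgebraic chunk of $X$.
\end{proof}

\end{document}
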